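\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\op}{{\rm op}_1}
\newcommand{\WP}{{\rm WP}}
\newcommand{\z}{\mathsf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tail}{\mathfrak t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

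\begin{document}

\title[Wave packets through smooth crossings: a short proof]
{Wave packets and Gaussian initial value representations through smooth
codimension one crossings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix-valued Hamiltonian, codimension one crossing, wave packet,
Herman--Kluk propagator, matched asymptotic expansions}

\begin{abstract}
We consider semi-classical systems with two smooth eigenvalues that cross on a
hypersurface. We give a short proof of the theorem of Fermanian Kammerer, Lasser
and Robert that a wave packet leaves the crossing as a sum of wave packets, to
every order. One Fourier multiplier in time reduces the equations near the
crossing to the integration and division of Laurent polynomials with logarithms.
The thawed and frozen Gaussian approximations with hopping trajectories follow.
They have the announced accuracy away from the crossing times. An example shows
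that they lose it during the crossing, and an explicit boundary layer restores it
for the thawed one.
\end{abstract}

\maketitle

\section{Introduction}

The propagator of a scalar semi-classical Schr\"odinger equation is close to a
superposition of Gaussians carried by classical trajectories. Their widths may
follow the linearized flow, which gives the \emph{thawed} approximation. They may
also be kept fixed at the price of a weight, which gives the \emph{frozen}
approximation of Herman and Kluk~\cite{HK}. Convergence was proved by Swart and
Rousse~\cite{SR} and by Robert~\cite{Ro}. Adiabatic theory~\cite{Te} carries this
over to systems whose eigenvalues stay apart.

\smallskip
When two smooth eigenvalues cross on a hypersurface, a wave packet that reaches it
emits a second one, of size $\sqrt\eps$, on the other mode. This wave was computed
by Hagedorn~\cite[Chapter~5]{Hag} for matrix potentials, by Watson and
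Weinstein~\cite{WW} for Bloch bands, and by Fermanian Kammerer, Lasser and
Robert~\cite{FLR1} for general symbols. For stationary problems in one dimension,
crossings are treated in \cite{AF,FMW,HLT} by microlocal normal forms; see
also~\cite{CdV}.

The closest work is the memoir~\cite{FLR2}. It shows that the solution is a sum of
wave packets to every order, and derives from this thawed and frozen approximations
with hopping trajectories. Its proof constructs two diagonalizations to all orders,
one of them in a symbol calculus that tracks the size of the gap, and joins them by
an Egorov theorem and a Dyson series. We know of no other proof.

\smallskip
The proof below needs none of these tools. In the time $s=(t-t^\flat)/\sqrt\eps$
around a crossing time $t^\flat$, the principal part of the equation for the
profile is $i\partial_s$ on one mode and $i\partial_s+2(\mu s+L)$ on the other,
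where $L$ is linear in position and momentum. A Fourier multiplier $G$ in $s$ turns
the second operator into multiplication by $2\mu s$. Every order is then solved by
integrating or dividing a polynomial in $s^{\pm1}$ and $\log s$. Applying $G$ to the
result produces both outgoing waves. In particular, the wave that stays on its mode
is the ordinary adiabatic expansion, continued around $t^\flat$ in the complex plane.

Several ingredients are borrowed. Matching an inner and an outer expansion is the
method of \cite{Hag,WW}. For the two-level model, the detour in complex time is due
to Landau~\cite{La} and the Laplace transform to Majorana~\cite{Ma}; the role of the
logarithm there is discussed in~\cite{GFS}. Passing to the pair
$(\widehat\pi_1\psi,\widehat\pi_2\psi)$ is the first step of the rough reduction
in~\cite{FLR2}, and the transfer operator is that of~\cite{FLR1}. The integration by
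parts of Section~\ref{sec:ivr} comes from \cite{SR,Ro}, and the description of the
prefactor by an overlap of Gaussians goes back to~\cite{Da}.

\subsection{Overview and notations}

After the setting and the classical quantities, we state two results.
Theorem~\ref{th:wp} contains the wave packet theorem of \cite{FLR2}, with weaker
growth assumptions and a better remainder. Theorem~\ref{th:ivr} gives the thawed and
frozen approximations of \cite{FLR2}, with their stated accuracy, away from the
crossing times and for data concentrated in the set over which the hopping term is
integrated. The statements printed in \cite{FLR2} claim more than this. We do not
prove that part, because it is false (Section~\ref{sec:example}), and
Theorem~\ref{th:ivr} supplies what holds in its place.

\medskip\noindent\textbf{Notations.}
Throughout, $\eps>0$ is small and $\eta=\sqrt\eps$. We write $\widehat a$ for the
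semi-classical Weyl quantization, $\op(a)$ for the one with $\eps=1$,
$\z=(y,D_y)$, $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$
and $J\nabla h=(\partial_\xi h,-\partial_xh)$. The norm of $\Sigma^k_\eps$ is
$\max_{|\alpha|+|\beta|\le k}\|x^\alpha(\eps\partial_x)^\beta\psi\|_{L^2}$, and
$\Sigma^k=\Sigma^k_1$. A bound in the Schwartz space $\cS$ is a bound in every
$\Sigma^k$. For $z=(q,p)$ we set
\[
\WP_zu(x)=\eps^{-d/4}\e^{ip\cdot(x-q)/\eps}\,u\Big(\frac{x-q}{\eta}\Big),\qquad
g(y)=\pi^{-d/4}\e^{-|y|^2/2}.
\]
Scalar products are antilinear on the left. The Bargmann transform
$\cB\phi(z)=(2\pi\eps)^{-d/2}\langle\WP_zg,\phi\rangle$ is an isometry, and
$\phi=(2\pi\eps)^{-d/2}\int\cB\phi(z)\,\WP_zg\,dz$. We use the following standard
facts \cite{CR,Zw}.
\begin{enumerate}
\item[(F1)] $\widehat a\,\WP_z=\WP_z\,\op(a(z+\eta\,\cdot))$.
\item[(F2)] If $|\partial^\alpha a(z)|\le C_\alpha\langle z\rangle^n$ for all
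$\alpha$, then $\op(a):\Sigma^{k+n}\to\Sigma^k$ is bounded in terms of finitely many
$C_\alpha$. If $n=0$, then $\widehat a$ is uniformly bounded on $\Sigma^k_\eps$, and
the product of two such operators has a symbol with a full expansion
$a\#b=ab+\frac\eps{2i}\{a,b\}+\cdots$.
\item[(F3)] The propagator $\cM$ of a real quadratic Hamiltonian with flow $F$ is
unitary and preserves parity. It acts on $\cS$, smoothly in parameters, and
$\cM^{-1}\op(a)\cM=\op(a\circ F)$.
\end{enumerate}

\subsection{The setting}

On $I=[t_0,t_1]$ we study $i\eps\partial_t\psi=\widehat H^\eps(t)\psi$ in
$L^2(\R^d,\C^m)$.

\begin{assumption}[Hamiltonian]\label{as:H}
The symbol $H^\eps=H_0+\eps H_1$ is smooth and Hermitian on $I\times\R^{2d}$, and
$H_0=h_1\pi_1+h_2\pi_2$ with smooth real functions $h_\ell$ and smooth complementary
orthogonal projectors $\pi_\ell$. The $z$-derivatives of order $\ge2$ of $H_0$,
$h_1$, $h_2$, and those of order $\ge1$ of $H_1$, are bounded.
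\end{assumption}

The propagator $\cU(t)$ from time $t_0$ is then uniformly bounded on each
$\Sigma^k_\eps$ \cite{MR}. For $\ell\in\{1,2\}$, let $\ell'$ be the other index, and set
\[
v=\tfrac12(h_1+h_2),\qquad f_\ell=\tfrac12(h_\ell-h_{\ell'}),\qquad
\Upsilon=\{h_1=h_2\}.
\]
The derivative of $f_\ell$ along either Hamiltonian flow is
$\partial_tf_\ell+\{v,f_\ell\}$. A point of $\Upsilon$ is \emph{generic} if this does
not vanish there.

\begin{assumption}[Trajectories]\label{as:K}
The set $K\subset\R^{2d}$ is compact, and for each $\ell$ one of the following holds.
\begin{enumerate}
\item[(a)] No $h_\ell$-trajectory issued from $K$ at time $t_0$ meets $\Upsilon$ during $I$.
\item[(b)] Each of them meets $\Upsilon$ exactly once, at a generic point
$(t^\flat,\zeta^\flat)$ with $t^\flat=t^\flat_\ell(z)\in(t_0,t_1)$. The
$h_{\ell'}$-trajectory leaving this point does not meet $\Upsilon$ again during $I$.
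\end{enumerate}
\end{assumption}

By transversality, the assumption persists on a compact neighborhood $K'$ of $K$,
where $t^\flat_\ell$ is smooth. We let $\delta_t(z)$ be the minimum of $1$ and of the
distances from $t$ to the crossing times $t^\flat_\ell(z)$. The results of
\cite{FLR2} concern case (b) for $\ell=1$, before the second mode reaches
$\Upsilon$. The absence of further crossings is used in the proofs there as well.

\subsection{Classical quantities}

We use the matrices
\begin{align*}
\Omega_\ell&=\pi_\ell\big(H_1-if_\ell\{\pi_\ell,\pi_\ell\}\big)\pi_\ell
+i\big[\partial_t\pi_\ell+\{h_\ell,\pi_\ell\},\pi_\ell\big],\\
W_\ell&=\pi_\ell\big(H_1+i\partial_t\pi_\ell+i\{v,\pi_\ell\}\big)\pi_{\ell'} .
\end{align*}
The first is Hermitian, and is called $H^{\rm adia}_{\ell,1}$ in \cite{FLR2}. Also
$W_{\ell'}=W_\ell^*$. An $h_\ell$-trajectory $(q,p)$ carries the action
$\int(p\cdot\dot q-h_\ell)\,dt$, the propagator $\cM_\ell(t,t')$ of the quadratic
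Hamiltonian $\frac12{\rm Hess}\,h_\ell\,z\cdot z$, and the unitary parallel transport
$\cR_\ell(t,t')$, which solves $i\partial_t\cR_\ell=\Omega_\ell\cR_\ell$. We omit the
argument $t'=t_0$.

Each initial point $z$ gives rise to \emph{branches} $\gamma$. A branch has a
trajectory $z_\gamma=(q_\gamma,p_\gamma)$, an action $S_\gamma$, a metaplectic
operator $\cM_\gamma$ and a matrix $\cT_\gamma$.

The \emph{direct branch} $\gamma=\ell$ is the $h_\ell$-trajectory from $(t_0,z)$, with
$\cT_\ell(t)=\cR_\ell(t)\pi_\ell(t_0,z)$.

In case (b) there is also the \emph{hopping branch} $\gamma=(\ell\to\ell')$. It is the
$h_{\ell'}$-trajectory through $(t^\flat,\zeta^\flat)$, and its action satisfies
$S_\gamma(t^\flat)=S_\ell(t^\flat)$. We set
\[
\mu=(\partial_tf_\ell+\{v,f_\ell\})(t^\flat,\zeta^\flat),\qquad
L=\nabla_zf_\ell(t^\flat,\zeta^\flat)\cdot\z,\qquad
W^\flat=W_\ell^*(t^\flat,\zeta^\flat),
\]
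\[
\cM_\gamma(t)=\cM_{\ell'}(t,t^\flat)\,\e^{iL^2/\mu}\,\cM_\ell(t^\flat),\qquad
\cT_\gamma(t)=-i\sqrt{\frac\pi{i\mu}}\;\cR_{\ell'}(t,t^\flat)\,W^\flat\,\cT_\ell(t^\flat).
\]
Here $\sqrt{\pi/(i\mu)}\,\e^{iL^2/\mu}=\int_\R\e^{i(2rL-\mu r^2)}dr$ is the transfer
operator of \cite{FLR1,FLR2}. We also need the \emph{boundary layer}
\begin{equation}\label{eq:layer}
\Theta_\ell(s)=-i\Big(\int_0^\infty-\1_{s>0}\int_\R\Big)
\e^{i(2\mu sr+2rL-\mu r^2)}\,dr\;W^\flat\,\cT_\ell(t^\flat)\,\cM_\ell(t^\flat),
\end{equation}
which is set to $0$ in case (a). For every branch, we write
\[
\cW_\gamma(t)=\e^{iS_\gamma(t)/\eps}\,\WP_{z_\gamma(t)},\qquad
F_\gamma=\partial_zz_\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\]
By Lemma~\ref{lem:flow}, $\cM_\gamma$ is a metaplectic operator for $F_\gamma$. Hence
$\cM_\gamma g$ is the Gaussian of width $(C+iD)(A+iB)^{-1}$, and a Gaussian integral
identifies the Herman--Kluk prefactor as
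\begin{equation}\label{eq:prefactor}
\mathfrak a_\gamma:=\langle\cM_\gamma g,g\rangle^{-1}
=2^{-d/2}{\det}^{1/2}\big(A+D+i(C-B)\big).
\end{equation}

\subsection{Thawed and frozen Gaussian approximations}

For a family of profiles $\theta(z)\in\cS$, let
\[
\cJ_\gamma[\theta]\phi=(2\pi\eps)^{-d/2}\int\cB\phi(z)\,\cW_\gamma(t)\theta(z)\,dz .
\]
Let $\vec V:\R^{2d}\to\C^m$ be smooth and bounded with all its derivatives. We define
\begin{align*}
\cJ_{\rm th}&=\sum_\ell\cJ_\ell\big[\cT_\ell\vec V\,\cM_\ell g\big]
+\sqrt\eps\sum_{\gamma=(\ell\to\ell')}
\cJ_\gamma\big[\1_K\1_{t>t_\ell^\flat}\,\cT_\gamma\vec V\,\cM_\gamma g\big],\\
\cJ_{\rm lay}&=\sqrt\eps\sum_\ell
\cJ_\ell\big[\1_K\,\Theta_\ell\big((t-t^\flat_\ell)/\sqrt\eps\big)\vec Vg\big].
\end{align*}
The frozen approximation $\cJ_{\rm fr}$ is $\cJ_{\rm th}$ with $\cM_\gamma g$ replaced
by $\mathfrak a_\gamma g$ on every branch. The part of the data outside $K$ is
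measured by $\tail(\phi)=\|\langle z\rangle^k\cB\phi\|_{L^2(\R^{2d}\setminus K)}$.

\begin{theorem}[Gaussian approximations with hopping trajectories]\label{th:ivr}
Let Assumptions \ref{as:H} and \ref{as:K} hold, and let $k\in\N$ and
$\varsigma\in(0,1)$. There is $C>0$ such that, for all $t\in I$ and
$\phi\in L^2(\R^d)$, the solution $\psi(t)=\cU(t)\widehat{\vec V}\phi$ satisfies
\begin{align}
\|\psi(t)-\cJ_{\rm th}\phi-\cJ_{\rm lay}\phi\|_{\Sigma^k_\eps}
&\le C\big(\eps^{1-\varsigma}\|\phi\|_{L^2}+\tail(\phi)\big),\label{eq:ivr1}\\
\|\psi(t)-\cJ_{\rm th/fr}\phi\|_{\Sigma^k_\eps}
&\le C\Big(\eps^{1-\varsigma}\|\phi\|_{L^2}+\tail(\phi)
+\Big\|\frac{\eps\,\cB\phi}{\sqrt\eps+\delta_t}\Big\|_{L^2(K)}\Big).\label{eq:ivr2}
\end{align}
\end{theorem}

Suppose that $|\cB\phi|\le C_0\eps\langle z\rangle^{-N_0}$ outside $K$, with
$N_0>k+d$. This is frequency localization of order one in the sense of \cite{FLR2},
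with $K$ in place of a ball. It holds for wave packets and WKB states microlocalized
in the interior of $K$. Then $\tail(\phi)\le CC_0\eps$, and up to the factor
$C(\|\phi\|_{L^2}+C_0)$ we obtain the following errors.
\begin{enumerate}
\item Both approximations have error $\eps^{1-\varsigma}$ at times a fixed distance
away from the crossing times of $K$, and error $\sqrt\eps$ at all times.
\item With the layer added, the thawed approximation has error $\eps^{1-\varsigma}$ on
all of $I$.
\item Both approximations, integrated in time against a bounded function $\chi$, have
error $\eps^{3/4}\|\chi\|_{L^\infty}$. This follows from the Cauchy--Schwarz
inequality and $\int_I(\sqrt\eps+\delta_t)^{-2}dt\le C\eps^{-1/2}$.
\end{enumerate}

\subsection{Wave packet propagation to every order}

The \emph{degree} of a differential operator is its degree as a polynomial in $\z$
with matrix coefficients.

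\begin{theorem}\label{th:wp}
Let Assumptions \ref{as:H} and \ref{as:K} hold. There are differential operators
$B_{\gamma,n}(t)$ such that, for all $k,N\in\N$ and $\varsigma\in(0,1)$,
\begin{equation}\label{eq:wp}
\cU(t)\WP_z\varphi=\sum_\gamma\cW_\gamma(t)
\Big(\sum_{n=0}^N\eps^{n/2}\cM_\gamma(t)B_{\gamma,n}(t)\varphi+e_\gamma(t)\Big)+r(t),
\end{equation}
where a hopping branch is counted only after its crossing time, and
\begin{equation}\label{eq:rem}
\|e_\gamma(t)\|_{\Sigma^k}\le C\eps^{1/2-\varsigma}\Big(\frac{\sqrt\eps}{\delta_t(z)}\Big)^N,
\qquad\|r(t)\|_{\Sigma^k_\eps}\le C\eps^k .
\end{equation}
This holds uniformly for $z\in K$, for $\varphi$ in a bounded subset of
$\cS(\R^d,\C^m)$, and for $t\in I$ with $\delta_t(z)>0$ (all $t\in I$ if $N=0$).
Moreover:
\begin{enumerate}
\item[(i)] On a direct branch, $B_{\ell,n}$ has degree at most $3n$, does not depend
on $\eps$, and is smooth in $t\ne t_\ell^\flat$. One has $B_{\ell,0}=\cT_\ell$ and
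\begin{equation}\label{eq:B1}
B_{\ell,1}(t)=\cR_\ell(t)\Big(\nabla\pi_\ell(t_0,z)\cdot\z
-i\int_{t_0}^t\cR_\ell^{-1}\,\op(\kappa_\ell\circ F_\ell)\,\cR_\ell\,dt'\;\pi_\ell(t_0,z)\Big),
\end{equation}
where $\kappa_\ell(w)=\sum_{|\alpha|=3}\partial_z^\alpha h_\ell\,w^\alpha/\alpha!
+\nabla\Omega_\ell\cdot w$, with coefficients taken at $(t',z_\ell(t'))$.
\item[(ii)] On a hopping branch, $B_{\gamma,0}=0$ and $B_{\gamma,1}=\cT_\gamma$. The
other $B_{\gamma,n}$ are polynomials in $\log\eps$.
\item[(iii)] One has $\Theta_\ell(s)\varphi=O(\langle s\rangle^{-1})$ in $\cS$. If
$N=1$ and $\sqrt\eps\,\Theta_\ell((t-t_\ell^\flat)/\sqrt\eps)\varphi$ is added to the
profile of each direct branch, then \eqref{eq:wp} holds for all $t\in I$ with
$\|e_\gamma(t)\|_{\Sigma^k}\le C\eps^{1-\varsigma}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $|t-t^\flat|\ge\delta$ with $\delta\le1$. The error claimed in \cite{FLR2} is
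$(\sqrt\eps/\delta)^{N+1}\delta^{-2\kappa_0-k}+\delta^M$, for some $\kappa_0$ and every
$M\ge1$. Take $\varsigma=1/(4M)$ in \eqref{eq:rem}. If $\delta\le\eps^\varsigma$, our
bound is at most $C(\sqrt\eps/\delta)^{N+1}$. Otherwise it is at most
$C\eps^{1/4}\le C\delta^M$. So that estimate holds, even without the factor
$\delta^{-2\kappa_0-k}$.

The coefficients of the hopping wave depend on $\eps$ in \cite{FLR2} too, and also on
$\delta$. Our formulas differ from the printed ones in three details. The factor $-i$
in $\cT_\gamma$, which comes from Duhamel's formula, is missing there. We fix the width
and normalization of the hopping Gaussian through $\cM_\gamma$. Finally, for $n\ge1$ it
is the sum $B_{1,n}+B_{2,n}$ that vanishes at $t_0$, as \eqref{eq:B1} illustrates.
\end{remark}

\subsection{An example}\label{sec:example}

In \cite{FLR2} the error $\eps^{1-\varsigma}$ is stated without the layer, at all
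times for the thawed approximation and in time average for the frozen one. We show
that no exponent above $3/4$ is possible. This section is not used elsewhere.

Let $d=1$, $I=[-3,2]$, $w=(x-t,\xi+t)$, and
\[
H^\eps=\begin{pmatrix}h_1&\eps\\\eps&h_2\end{pmatrix},\qquad h_1=\xi+x,\qquad
h_2=h_1-2f,\qquad f=t+\beta(w)+\alpha(t)\sigma(w).
\]
The smooth functions $\beta\le1$ and $\sigma\le0$ equal $w_1$ and $w_2-20$ on
$[-2,\frac12]\times[-1,11]$, and equal $-5$ and $0$ outside a compact set. The function
$\alpha\in C_0^\infty((-3,-2))$ is nonnegative with integral $\frac12$. Then $f\le-1$
for $t\le-2$ and for large $w$, while $\partial_tf+\{v,f\}=1$ for $t\ge-2$.

Take $K=\{|w|\le\frac14\}$ at time $-3$. Along the first flow $w$ is constant, and the
crossing times lie in $[-\frac14,\frac14]$. Along the second flow
$\dot w=(-2\alpha,2)$, and they lie in $[\frac34,\frac54]$. Thus the hypotheses of
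\cite{FLR2}, and ours, are satisfied. On the branches $1\to2$ we have $x=t-t^\flat\ge0$.

Let $\vec V=(1,0)$ and $\phi=a(x+3)\e^{-ix^2/2\eps}$, where
$0\le a\in C_0^\infty((-\frac1{10},\frac1{10}))$ and $a(0)>0$. This WKB state is
microlocalized inside $K$. Theorem~\ref{th:ivr} gives $\psi_2=O(\sqrt\eps)$ in $L^2$,
and Duhamel's formula then gives $\psi_1=a(x-t)\e^{-ix^2/2\eps}+O(\sqrt\eps)$. Choose
$0\le\chi\in C_0^\infty((-\frac14,\frac14))$ with $\chi(0)>0$, and put
$\Psi_j=\int\chi\psi_j\,dt$. For small $\nu>0$ and a nonzero
$0\le\kappa\in C_0^\infty((-2,-1))$, set
\[
R=\eps^{1/2-\nu},\qquad\theta(x)=R^{-1/2}\kappa(x/R)\,\e^{-ix^2/2\eps}.
\]
For $t\in\operatorname{supp}\chi$ we have $h_2=\xi-x$ near the origin. Hence
$\widehat h_2\theta=(\eps D_x-x)\theta+O(\eps^\infty)$, and $(\eps D_x-x)\theta$ has
norm $O(R)$ and support in $x\le-R$. Testing
$i\eps\partial_t\psi_2=\widehat h_2\psi_2+\eps\psi_1$ against $\chi\theta$ gives
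\[
c\,\eps\sqrt R\le\eps|\langle\theta,\Psi_1\rangle|
\le CR\,\|\Psi_2\|_{L^2(x\le-R)}+O(\eps^{3/2}).
\]
So $\|\Psi_2\|_{L^2(x\le-R)}\ge c'\eps^{3/4+\nu/2}$. But the second component of
$\cJ_{\rm th/fr}\phi$ consists of Gaussians centered in $x\ge0$, and is
$O(\eps^\infty)$ on $x\le-R$. The averaged bound $\eps^{1-\varsigma}$ therefore fails
for $\varsigma<\frac14$, and so does the bound uniform in time, which would imply it.

The example also shows two further restrictions. First, the data must be small
outside $K$, whereas \cite{FLR2} only asks for decay outside a ball containing $K$.
A Gaussian centered at $w=(0.3,0)$ emits a wave of size $\sqrt\eps$ which the integral
over $K$ misses. Second, the branch $2\to1$ must be included once the second mode has
crossed, as one sees with $\vec V=(0,1)$.

\subsection{Plan of the proofs}

Section~\ref{sec:ivr} deduces Theorem~\ref{th:ivr} from Theorem~\ref{th:wp}.
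Sections \ref{sec:outer} and \ref{sec:inner} prove Theorem~\ref{th:wp} and do not use
Section~\ref{sec:ivr}. The first of them builds formal solutions away from the crossing
time, and the second joins them across it.

\part{Initial value representations}

\section{Convergence of the thawed and frozen approximations}\label{sec:ivr}

\subsection{Superpositions along a branch}

In the next three lemmas, hopping branches are considered for $z\in K'$.

\begin{lemma}\label{lem:flow}
On every branch, $dS_\gamma=p_\gamma\cdot dq_\gamma-p\cdot dq$ at fixed $t$. The map
$z\mapsto z_\gamma(t)$ is symplectic, and $\cM_\gamma^{-1}\z\,\cM_\gamma=F_\gamma\z$.
\end{lemma}

\begin{proof}
This is classical for direct branches. On a hopping branch, the variation of $t^\flat$
adds $(h_{\ell'}-h_\ell)(t^\flat,\zeta^\flat)\,dt^\flat=0$ to $dS_\gamma$. Differentiating
$f_\ell(t^\flat,\zeta^\flat)=0$ gives
$dt^\flat=-\mu^{-1}\nabla f_\ell\cdot F_\ell(t^\flat)\,dz$. Hence, with
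$F_{\ell'}(t,t^\flat)$ the linearized $h_{\ell'}$-flow,
\[
F_\gamma=F_{\ell'}(t,t^\flat)\big(1-2\mu^{-1}J\nabla f_\ell\otimes\nabla f_\ell\big)F_\ell(t^\flat).
\]
The middle factor is the time one flow of $-(\nabla f_\ell\cdot z)^2/\mu$, whose
propagator is $\e^{iL^2/\mu}$.
\end{proof}

\begin{lemma}\label{lem:schur}
One has $\|\cJ_\gamma[\theta]\phi\|_{\Sigma^k_\eps}\le
C\big\|\langle z\rangle^k\,\|\theta(z)\|_{\Sigma^{k+2d+1}}\,\cB\phi(z)\big\|_{L^2(dz)}$.
\end{lemma}

\begin{proof}
By (F1) and $|z_\gamma|\le C\langle z\rangle$, it suffices to treat $k=0$. The operator
$\WP_w^{-1}\WP_{w'}$ is a phase times a Weyl translation by $(w'-w)/\eta$. Commuting it
$2d+1$ times with $\z$ gives
\[
|\langle\WP_w\theta,\WP_{w'}\theta'\rangle|\le
C\|\theta\|_{\Sigma^{2d+1}}\|\theta'\|_{\Sigma^{2d+1}}\langle(w-w')/\eta\rangle^{-2d-1}.
\]
The map $z\mapsto z_\gamma$ preserves volume. It is injective for a direct branch, and
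injective on each set of a finite cover of $K'$ for a hopping branch. Expand the square
of the norm and apply Schur's test.
\end{proof}

\begin{lemma}\label{lem:ibp}
Let $\theta(z)$ be smooth in $z$, supported in $K'$, with components orthogonal to
$\cM_\gamma g$. Then $\cJ_\gamma[\theta]=\eta\,\cJ_\gamma[\theta^\sharp]$, where
$\theta^\sharp$ is smooth and supported in $K'$. The seminorms of $\theta^\sharp(z)$ are
bounded by those of $\theta(z)$ and $\nabla_z\theta(z)$. If $\theta$ is even in $y$,
then $\theta^\sharp$ is odd.
\end{lemma}

\begin{proof}
Let $\fd_j=\partial_{q_j}-i\partial_{p_j}$. The differential of $\WP_z$ in $z$ is
$\WP_z\big(\frac i\eta(dp\cdot y-dq\cdot D_y)-\frac i\eps p\cdot dq\big)$. Using
$(y_j+\partial_j)g=0$ and Lemma~\ref{lem:flow}, we get
\[
\fd_j\cB\phi=\tfrac i\eps p_j\,\cB\phi,\qquad
\fd_j(\cW_\gamma\theta)=\cW_\gamma\big(-\tfrac i\eps p_j+\tfrac i\eta b_j+\fd_j\big)\theta,
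\]
where $b_j=\fd_jp_\gamma\cdot y-\fd_jq_\gamma\cdot D_y
=-i\cM_\gamma(y_j-\partial_j)\cM_\gamma^{-1}$. An integration by parts in $z$ gives
$\cJ_\gamma[b_j\theta]=i\eta\,\cJ_\gamma[\fd_j\theta]$ for every smooth $\theta$
supported in $K'$.

By the Hermite expansion, $\mathcal N=\sum_j(y_j-\partial_j)(y_j+\partial_j)$ is
invertible on the Schwartz functions orthogonal to $g$. Hence $\theta=\sum_jb_j\theta_j$
with $\theta_j=i\cM_\gamma(y_j+\partial_j)\mathcal N^{-1}\cM_\gamma^{-1}\theta$. Take
$\theta^\sharp=i\sum_j\fd_j\theta_j$.
\end{proof}

Odd profiles are orthogonal to $\cM_\gamma g$, so the lemma always applies to them.

\subsection{Proof of Theorem \ref{th:ivr}}

Choose $\chi\in C_0^\infty(K')$ equal to $1$ on $K$. By Lemma~\ref{lem:schur} at
$t=t_0$, inserting $\chi$ in the inversion formula for $\phi$ changes $\phi$, and hence
$\psi(t)$, by $O(\tail(\phi))$ in $\Sigma^k_\eps$. The profiles in $\cJ_{\rm th}$,
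$\cJ_{\rm fr}$ and $\cJ_{\rm lay}$ are bounded in $\cS$, since $F_\ell$ is bounded and
$\cR_\ell$ is unitary. So replacing their weights $1$ and $\1_K$ by $\chi$ also costs
$O(\tail(\phi))$. In the same way, any error with a bounded profile on
$K'\setminus K$ is $O(\tail(\phi))$.

\smallskip\noindent\emph{The thawed approximation.}
By (F1), $\widehat{\vec V}\WP_zg=\WP_z\big(\vec Vg+\eta(\nabla\vec V\cdot\z)g+O(\eps)\big)$.
Apply Theorem~\ref{th:wp}(iii) on $K'$, with index $k+2d+1$, and integrate against
$(2\pi\eps)^{-d/2}\chi\,\cB\phi$. We obtain the terms of $\cJ_{\rm th}+\cJ_{\rm lay}$ and
three errors.
\begin{itemize}
\item The remainders $r$ contribute $O(\eps\|\phi\|_{L^2})$, by the Cauchy--Schwarz
inequality.
\item The profiles of size $\eps^{1-\varsigma}$ contribute
$O(\eps^{1-\varsigma}\|\phi\|_{L^2})$, by Lemma~\ref{lem:schur}.
\item The terms
$\eta\,\cJ_\ell\big[\chi\,\cM_\ell\big(B_{\ell,1}\vec Vg+\cT_\ell(\nabla\vec V\cdot\z)g\big)\big]\phi$
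have smooth profiles, which are odd by \eqref{eq:B1}. They are $O(\eps\|\phi\|_{L^2})$
by Lemmas \ref{lem:ibp} and \ref{lem:schur}.
\end{itemize}
This proves \eqref{eq:ivr1}. The profiles of $\cJ_{\rm lay}$ are
$O(\eps/(\eta+\delta_t))$, so \eqref{eq:ivr2} follows for $\cJ_{\rm th}$.

\smallskip\noindent\emph{The frozen approximation.}
By \eqref{eq:prefactor}, the even profile
$\theta_\gamma=\chi\,\cT_\gamma\vec V\,(\cM_\gamma g-\mathfrak a_\gamma g)$ is orthogonal
to $\cM_\gamma g$. On a direct branch, Lemma~\ref{lem:ibp} applies twice and gives an
error $O(\eps\|\phi\|_{L^2})$.

On a hopping branch, replace $\1_{t>t^\flat}$ by $\sigma((t-t^\flat)/\eta)$, where
$\sigma$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The
difference is supported in $\delta_t\le2\eta$, and there the prefactor $\eta$ is at most
$3\eps/(\eta+\delta_t)$. The profile $\sigma\theta_\gamma$ and its gradient in $z$ are
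$O(1/(\eta+\delta_t))$. One use of Lemma~\ref{lem:ibp} turns $\eta\sigma\theta_\gamma$
into a profile of size $\eps/(\eta+\delta_t)$. Lemma~\ref{lem:schur} now gives
\eqref{eq:ivr2} for $\cJ_{\rm fr}$.\qed

\part{Wave packets through smooth crossings}

\section{Propagation away from the crossing time}\label{sec:outer}

From now on $O^*(\cdot)$ denotes a bound in $\cS$ up to a power of $|\log\eta|$. All
constants involve finitely many derivatives of the symbols, finitely many seminorms of
$\varphi$, and lower bounds for $|f_\ell|/|t-t^\flat|$ (or for $|f_\ell|$) along the
branches. They are therefore uniform for $z\in K$. The objects constructed are
piecewise continuous in $z$.

\subsection{An exact reduction}

We may assume that $h_\ell$, $\pi_\ell$ and $H_1$ are bounded with all their
derivatives. Indeed, compose them with a compactly supported smooth map of $\R^{2d}$
that is the identity on a large ball containing all the branches. Suppose that
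Theorem~\ref{th:wp} holds for the resulting symbol $\widetilde H^\eps$, with solution
$\widetilde\psi$. For every $n$, the symbol
$(H^\eps-\widetilde H^\eps)(t,z_\gamma+\eta w)$ and its $w$-derivatives are
$O(\eta^n\langle w\rangle^{n+2})$. By (F1), (F2) and \eqref{eq:wp} with $N=0$ and a large
index $k$, the operator with symbol $H^\eps-\widetilde H^\eps$ maps $\widetilde\psi$ to
$O(\eps^\infty)$ in every $\Sigma^k_\eps$. Duhamel's formula gives
$\psi=\widetilde\psi+O(\eps^\infty)$.

\begin{lemma}\label{lem:double}
The pair $\Psi=(\widehat\pi_1\psi,\widehat\pi_2\psi)$ satisfies $\psi=\Psi_1+\Psi_2$ and
\[
i\eps\partial_t\Psi=\mathbf H\Psi,\qquad
\mathbf H={\rm diag}(\widehat h_1,\widehat h_2)+\eps\,\widehat{\mathbf C},
\]
where $\mathbf C\sim\sum_n\eps^n\mathbf C_n$ is bounded with all its derivatives. The
diagonal blocks of $\mathbf C_0$ are $\Omega_1$ and $\Omega_2$, and its
$(\ell,\ell')$ block equals $W_\ell$ on $\Upsilon$.
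\end{lemma}

\begin{proof}
We have $i\eps\partial_t\Psi_\ell=\widehat h_\ell\Psi_\ell+\eps\widehat E\psi$ with
$\eps E=i\eps\partial_t\pi_\ell+\pi_\ell\#H^\eps-h_\ell\#\pi_\ell$. Since
$H_0=h_\ell-2f_\ell\pi_{\ell'}$, the leading term of $E$ is
\[
E_0=\pi_\ell H_1+i\partial_t\pi_\ell+i\{h_\ell,\pi_\ell\}
-i\{f_\ell,\pi_\ell\}\pi_{\ell'}-if_\ell\{\pi_\ell,\pi_\ell\}.
\]
The first derivatives of $\pi_\ell$ are off-diagonal with respect to $\pi_1,\pi_2$, so
$\{\pi_\ell,\pi_\ell\}$ is diagonal. Hence $E_0\pi_\ell=\Omega_\ell\pi_\ell$, and
$E_0\pi_{\ell'}=W_\ell$ on $\Upsilon$. By (F2),
\[
\widehat E\psi=\widehat\Omega_\ell\Psi_\ell+\widehat{E_0\pi_{\ell'}}\,\Psi_{\ell'}
+\eps\widehat{E'}(\Psi_1+\Psi_2),
\]
with a bounded symbol $E'$ that has a full expansion.
\end{proof}

This system is stable in $\Sigma^k_\eps$. Indeed, $\widehat h_\ell$ is self-adjoint, its
commutator with $x^\alpha(\eps\partial_x)^\beta$ is $O(\eps)$ from
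$\Sigma_\eps^{|\alpha|+|\beta|}$ to $L^2$, and $\widehat{\mathbf C}$ is bounded. By
Gronwall's lemma, every piecewise smooth $\Psi^{\rm a}$ satisfies, in $\Sigma^k_\eps$,
\begin{equation}\label{eq:stab}
\sup_I\|\Psi-\Psi^{\rm a}\|\le C\Big(\|(\Psi-\Psi^{\rm a})(t_0)\|
+\sum\|\text{jumps of }\Psi^{\rm a}\|
+\frac1\eps\int_I\|(i\eps\partial_t-\mathbf H)\Psi^{\rm a}\|\,dt\Big).
\end{equation}

\subsection{The equation for the profile}

Consider a branch that follows the flow of $h_\ell$, with trajectory $z(t)$ and frame
$\cW$. We write profiles as $u=(a,b)$, where $a$ is the component $\ell$ and $b$ the
component $\ell'$, and we set $\Pi u=(0,b)$. By (F1) and the equations for $z(t)$ and
the action, $(i\eps\partial_t-\mathbf H)\cW u=\eps\,\cW\cL u$ with
\begin{equation}\label{eq:L}
\cL=i\partial_t+\frac2{\eta^2}\big(f_\ell+\eta\nabla f_\ell\cdot\z\big)\Pi-Q(t,\eta).
\end{equation}
Here $f_\ell$ and $\nabla f_\ell$ are taken at $(t,z(t))$, and $Q$ is $\op$ of the symbol
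\[
w\mapsto\int_0^1(1-\lambda)\,
{\rm diag}_j\big({\rm Hess}\,h_j(t,z(t)+\lambda\eta w)\,w\cdot w\big)\,d\lambda
+\mathbf C(t,z(t)+\eta w).
\]
By Taylor's formula, $Q\sim\sum_j\eta^jQ_j(t)$ with $Q_j$ of degree at most $j+2$. The
off-diagonal blocks of $Q_0$ are matrices. The block $Q_0^{aa}$ generates
$\cR_\ell\cM_\ell$, and $Q_1^{aa}=\op(\kappa_\ell)$.

\subsection{Formal solutions}

Suppose that the branch meets $\Upsilon$ at $t^\flat$. Put $\tau=t-t^\flat$, so that
$f_\ell(t,z(t))$ is $\tau$ times a smooth function without zeros. We let $\log\tau$
denote the boundary value of the principal logarithm from the half-plane
$\mu\operatorname{Im}\tau>0$, and $\cA$ the space of polynomials in $\log\tau$ with
smooth coefficients. An element of $\tau^{-n}\cA$ has an expansion at $\tau=0$ in the
monomials $\tau^k\log^l\tau$, \emph{the same on both sides}.

Each space $\tau^{-n}\cA$ contains a primitive of each of its elements. By Taylor's
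formula it suffices to check this for monomials, where it is clear, and for
$c(\tau)\log^l\tau$, which has the primitive
$\tau\int_0^1c(\lambda\tau)(\log\tau+\log\lambda)^l\,d\lambda$.

\begin{lemma}\label{lem:outer}
The equation $\cL u=0$ has formal solutions $u=\sum_n\eta^nu_n$, $u_n=(a_n,b_n)$, with
the following properties. The value of each $a_n$ can be prescribed at one time
$t\ne t^\flat$ (at any time for $a_0$), while $b_n$ is determined by
$u_0,\dots,u_{n-1}$. The terms $u_0,u_1$ are smooth, $b_0=b_1=0$, and
$u_n\in\tau^{1-n}\cA$ for $n\ge1$. For $|\tau|\ge\eta$,
\begin{equation}\label{eq:resout}
\cL\sum_{n\le N}\eta^nu_n=O^*\big((\eta/|\tau|)^{N-1}\big).
\end{equation}
If the prescribed values have the form $\cM_\ell P_n\varphi$ with $P_n$ of degree at
most $3n$, so do all the $u_n(t)$. Without a crossing, the $u_n$ are smooth and the
residual is $O(\eta^{N-1})$.
\end{lemma}

\begin{proof}
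Equating powers of $\eta$ in \eqref{eq:L} gives
\begin{align*}
2f_\ell\,b_n&=-2(\nabla f_\ell\cdot\z)\,b_{n-1}-i\partial_tb_{n-2}
+\sum_{j\ge0}(Q_ju_{n-2-j})^b,\\
(i\partial_t-Q_0^{aa})\,a_n&=Q_0^{ab}b_n+\sum_{j\ge1}(Q_ju_{n-j})^a .
\end{align*}
So $b_0=b_1=0$ and $a_0,a_1$ are smooth. For $n\ge2$, the first right-hand side lies in
$\tau^{2-n}\cA$ by induction, and hence $b_n\in\tau^{1-n}\cA$. We solve the second
equation by variation of constants, taking the primitive in $\tau^{1-n}\cA$. The degree
bound follows from (F3) and $j+2\le3j$ for $j\ge1$. After truncation at $N$, the
uncancelled terms are $O^*(\eta^{N-1}|\tau|^{1-N})$ or $O^*(\eta^N|\tau|^{-N})$.
\end{proof}

We apply the lemma to the two direct branches. By (F1),
$\Psi_\ell(t_0)\sim\WP_z\sum_n\eta^n\pi_{\ell,n}\varphi$, where $\pi_{\ell,n}$ quantizes
the Taylor term of order $n$ of $\pi_\ell(t_0,\cdot)$ at $z$. We prescribe, recursively,
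\begin{equation}\label{eq:init}
a_{\ell,n}(t_0)=\pi_{\ell,n}\varphi-b_{\ell',n}(t_0).
\end{equation}
The two formal solutions $u_\ell$ then add up to $\Psi(t_0)$ at time $t_0$. We define
$B_{\ell,n}$ by $\cM_\ell B_{\ell,n}\varphi=a_{\ell,n}+b_{\ell,n}$. The recursion for
$n=0,1$ gives the formulas of Theorem~\ref{th:wp}(i).

\section{Propagation through the crossing set}\label{sec:inner}

Fix $\ell$ in case (b) and write $u_n=u_{\ell,n}$. Let $0<c\le\frac14$, and set
$s=\tau/\eta$ and $s_*=\eta^{-c}$. We solve the equation for $|s|\le s_*$ and match at
$s=\pm s_*$.

\subsection{The inner equations}

Since $f_\ell(t,z_\ell(t))=\mu\tau+O(\tau^2)$, formula \eqref{eq:L} becomes
\[
\eta\cL=\cL_0-\eta P(s,\eta),\qquad\cL_0=i\partial_s+2(\mu s+L)\Pi .
\]
Taylor's formula in $\eta$ at fixed $s$ gives $P\sim\sum_j\eta^jP_j$, where $P_j$ is a
polynomial of degree at most $j+2$ in $(s,\z)$, and $P_0(a,0)=Q_0(t^\flat)(a,0)$. By
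(F2), the remainder after $n$ terms is $O(\eta^n\langle s\rangle^{n+2})$ from
$\Sigma^{k+n+2}$ to $\Sigma^k$. A series $\sum_n\eta^nU_n(s)$ solves $\cL U=0$ formally if
\begin{equation}\label{eq:H}
\cL_0U_n=\sum_{j<n}P_jU_{n-1-j}\qquad\text{for all }n\ge0 .
\end{equation}

Let $\fF$ be the space of formal series $\sum_{k\le k_0}s^kc_k$, where each $c_k$ is a
polynomial in $\log s$ and $\log\eta$ with coefficients in $\cS$. In $\sum_j\eta^ju_j$,
expand each $u_j$ at $\tau=0$, substitute $\tau=\eta s$ and
$\log\tau=\log\eta+\log s$, and collect the powers of $\eta$. A term $\eta^j\tau^k$
becomes $\eta^ns^k$ with $n=j+k$, and $n\ge1$ unless $j=k=0$. We obtain the
\emph{re-expansion} $\sum_n\eta^nu_n^\flat$, with $u_n^\flat\in\fF$ and
$u_0^\flat=u_0(t^\flat)$. It solves \eqref{eq:H}, because \eqref{eq:H} is the same
rearrangement of $\cL u=0$.

\begin{lemma}\label{lem:match}
{\rm(1)} The solutions of $\cL_0U=0$ in $\fF$ are the constants $(a,0)$.

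{\rm(2)} Let $X_n(s)$ be functions with asymptotic expansions $u_n^\flat$ as
$s\to\pm\infty$. Then, at $s=\pm s_*$,
\[
\sum_{n\le N}\eta^nu_n-\sum_{n\le N}\eta^nX_n=O^*(\eta^{cN}).
\]
\end{lemma}

\begin{proof}
(1) The highest power of $s$ in the second equation shows that $b=0$. The first equation
is $\partial_sa=0$, and $\partial_s(s^kc_k)$ vanishes only if $s^kc_k$ is constant.

(2) Compare both sums with the finite sum of the terms
$\eta^j\tau^{n-j}\log^l\tau$ with $j,n\le N$. The first differs from it by
$\sum_jO^*(\eta^j|\tau|^{N+1-j})=O^*(|\tau|^{N+1})$. The second differs from it by
$\sum_nO^*(\eta^n|s|^{n-N-1})=O^*(|s|^{-N-1})$. Both $|\tau|$ and $1/|s|$ are at most
$\eta^c$.
\end{proof}

\subsection{Solving them with a Fourier multiplier}

Let $\fF_0\subset\fF$ consist of the finite sums. We regard $w\in\fF_0$ as a
distribution, by taking boundary values from $\mu\operatorname{Im}s>0$. This respects
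$\partial_s$ and multiplication by $s$. Recall the identity of entire functions of $\nu$
\cite[Chapter~II]{GS}
\[
(x+i0)^\nu=\e^{i\pi\nu/2}\int\e^{ixr}\,\frac{r_+^{-\nu-1}}{\Gamma(-\nu)}\,dr .
\]
Differentiating it in $\nu$, we see that $w(s)=\int\e^{2i\mu sr}m(r)\,dr$, where $m$ is
supported in $[0,\infty)$. On $r>0$, $m$ is a finite sum of terms
$r^{-k-1}\log^lr$ with coefficients in $\cS$, where $k$ runs over the exponents of $w$.
We define
\[
Gw(s)=\int\e^{2i\mu sr}\,\e^{i(2rL-\mu r^2)}\,m(r)\,dr,\qquad\text{that is,}\qquad
G=\exp\Big(\frac{iLD_s}\mu-\frac{iD_s^2}{4\mu}\Big).
\]
We write $G^{\rm f}$ for the same exponential, acting on $\fF$ as a power series in
$D_s$. Both operators fix constants, commute with $D_s$ and $L$, and satisfy
\[
sG=G\Big(s+\frac{D_s}{2\mu}-\frac L\mu\Big),\qquad
\z_jG=G\Big(\z_j+\frac i\mu[\z_j,L]\,D_s\Big),
\]
where $[\z_j,L]$ is a number. Therefore
\begin{equation}\label{eq:conj}
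\cL_0G=G\begin{pmatrix}i\partial_s&0\\0&2\mu s\end{pmatrix},\qquad P_jG=G\widetilde P_j,
\end{equation}
with $\widetilde P_j$ a polynomial of degree at most $j+2$ in $(s,D_s,\z)$. The same
identities hold for $G^{\rm f}$.

\begin{lemma}\label{lem:G}
Let $E(s)=\e^{i(\mu s^2+2sL)}$. For $w\in\fF_0$ one has $Gw=G_0w+E\,G_1w$, where $G_0w$
and $G_1w$ are smooth functions of $s$ with values in $\cS$. As $s\to\pm\infty$,
$G_0w\sim G^{\rm f}w$. The function $G_1w$ decreases rapidly as $s\to-\infty$, and as
$s\to+\infty$,
\begin{equation}\label{eq:G1}
G_1w(s)\sim\sum_{j\ge0}\frac1{j!}\Big(\int_\R r^j\e^{i(2rL-\mu r^2)}dr\Big)m^{(j)}(s).
\end{equation}
These expansions can be differentiated in $s$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$, and let $G_0w$ be the contribution of
$\chi m$. Expand $\e^{i(2rL-\mu r^2)}$ at $r=0$ to order $n$. The function
$(1-\chi)r^jm$ is a symbol, so its Fourier transform decreases rapidly at infinity.
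Hence the polynomial part yields the first $n$ terms of $G^{\rm f}w$, up to
$O(|s|^{-\infty})$. The remainder is the Fourier transform of a compactly supported
function, which is as differentiable as we wish for large $n$.

In the contribution of $m_1=(1-\chi)m$, substitute $s+r$ for $r$. It becomes $E\,G_1w$
with
\[
G_1w(s)=\int\e^{-i\mu r^2}\,\e^{2irL}\,m_1(s+r)\,dr .
\]
Here $m_1$ is a symbol of some order $\nu$, vanishing on the negative axis. Expand
$m_1(s+r)$ at $r=0$ to order $n$. By Peetre's inequality, the remainder and all its
$r$-derivatives are $O(\langle s\rangle^{\nu-n}\langle r\rangle^{n+|\nu-n|})$ in $\cS$.
The translation $\e^{2irL}$ has norm $O(\langle r\rangle^k)$ on $\Sigma^k$. Each
integration by parts against $\e^{-i\mu r^2}$ gains a factor $\langle r\rangle^{-1}$, and
costs only a higher seminorm when it falls on $\e^{2irL}$. So the remainder contributes
$O(\langle s\rangle^{\nu-n})$. The Taylor terms give \eqref{eq:G1} for large $s>0$, and
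vanish for $s<0$. Derivatives in $s$ are treated in the same way.
\end{proof}

By \eqref{eq:conj}, both $U_n=Gw_n$ and $G^{\rm f}w_n$ solve \eqref{eq:H} as soon as
\begin{equation}\label{eq:alg}
\begin{pmatrix}i\partial_s&0\\0&2\mu s\end{pmatrix}w_n=\sum_{j<n}\widetilde P_jw_{n-1-j}.
\end{equation}
This is solved in $\fF_0$ by one integration and one division. Take $w_0=u_0(t^\flat)$.
If $G^{\rm f}w_j=u_j^\flat$ for $j<n$, then $G^{\rm f}w_n-u_n^\flat$ is a constant
$(a,0)$ by Lemma~\ref{lem:match}(1). We choose the constant of integration so that
\begin{equation}\label{eq:matched}
G^{\rm f}w_n=u_n^\flat .
\end{equation}

By induction, the exponents of $s$ in $w_n$ lie in $[-3n,3n]$. Lemma~\ref{lem:G} then
gives $G_1w_n=O^*(\langle s\rangle^{3n})$ and
$\|U_n\|_{\Sigma^k}=O^*(\langle s\rangle^{3n+k+1})$. Hence, in $\Sigma^k$ and for
$|s|\le s_*$,
\begin{equation}\label{eq:resin}
\cL\sum_{n\le N}\eta^nU_n=-\sum_{n\le N}\eta^n\Big(P-\sum_{j<N-n}\eta^jP_j\Big)U_n
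=O^*\big(\eta^Ns_*^{3N+k+5}\big)=O^*(\eta^{cN-k-2}).
\end{equation}

\smallskip\noindent\emph{The term of order one.}
Let $a^\flat=a_0(t^\flat)=\cT_\ell(t^\flat)\cM_\ell(t^\flat)\varphi$. For $n=1$, the
right-hand side of \eqref{eq:alg} is the constant $Q_0(t^\flat)(a^\flat,0)$. So $w_1^a$
is affine in $s$, and by Lemma~\ref{lem:double},
\[
w_1^b=\frac{W^\flat a^\flat}{2\mu s}=-i\int_0^\infty\e^{2i\mu sr}dr\;W^\flat a^\flat .
\]
On polynomials $G=G^{\rm f}$. With $\gamma=(\ell\to\ell')$, \eqref{eq:matched} and
\eqref{eq:layer} therefore give
\begin{equation}\label{eq:U1}
U_1^a=s\,\dot a_0(t^\flat)+a_1(t^\flat),\qquad
U_1^b=\Theta_\ell(s)\varphi+\1_{s>0}E(s)\varphi_1,\qquad
\varphi_1:=\cM_\gamma(t^\flat)\cT_\gamma(t^\flat)\varphi .
\end{equation}
By \eqref{eq:G1}, $G_1w_1^b-\varphi_1$ decreases rapidly as $s\to+\infty$. Thus
$\Theta_\ell(s)\varphi$ has at $\pm\infty$ the expansion $G^{\rm f}w_1^b=(u_1^\flat)^b$,
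and in particular it is $O(\langle s\rangle^{-1})$.

\subsection{The hopping wave}

It remains to recognize the terms $E\,G_1w_n$ as a wave packet on the branch $\gamma$.
Let $\Delta z=z_\ell-z_\gamma$ and $\bar z=\frac12(z_\ell+z_\gamma)$. The definition of
$\WP$ gives
\[
Y:=\cW_\gamma^{-1}\cW_\ell
=\exp\Big(\frac i\eps\Lambda+\frac i\eta(\Delta p\cdot y-\Delta q\cdot D_y)\Big),
\qquad\Lambda=S_\ell-S_\gamma-\bar p\cdot\Delta q .
\]
We have $\Delta z=2\tau J\nabla f_\ell+O(\tau^2)$, $\Lambda(t^\flat)=0$, and
\[
\dot\Lambda=\Delta p\cdot\dot{\bar q}-\dot{\bar p}\cdot\Delta q
-h_\ell(t,z_\ell)+h_{\ell'}(t,z_\gamma).
\]
The first two terms add up to $\nabla v\cdot\Delta z+O(\tau^2)$, and the last two to
$-\nabla v\cdot\Delta z-2\mu\tau+O(\tau^2)$. So the exponent of $Y$ is
$-i(\mu s^2+2sL)$ up to terms in $\tau^3/\eps$ and $\tau^2\z/\eta$. By the
Baker--Campbell--Hausdorff formula,
\[
Z:=YE=\exp\big(i\eta\,(s^3c_0(\tau)+s^2c_1(\tau)\cdot\z)\big)
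\]
with smooth real $c_0,c_1$. Taylor's formula in $\eta$ gives, on $\cS$ and for
$|s|\le s_*$,
\begin{equation}\label{eq:Z}
Z=\sum_{j<n}\eta^jZ_j+O\big((\eta\langle s\rangle^3)^n\big),
\end{equation}
where $Z_0=1$ and $Z_j$ is a polynomial of degree at most $3j$ in $(s,\z)$. Put
$X_n=\sum_{j\le n}Z_j\,G_1w_{n-j}$, and let $X_n^\flat\in\fF$ be its expansion at
$+\infty$.

The $U_n$ solve \eqref{eq:H}. By \eqref{eq:matched}, the $G_0w_n$ solve it up to rapidly
decreasing errors, and so the $E\,G_1w_n$ do as well. The operator $\cL_\gamma$ of the
hopping branch satisfies $\cL_\gamma Y=Y\cL$, since both operators are conjugates of
$i\partial_t-\mathbf H/\eps$. Expanding this identity in $\eta$ at fixed $s$ shows that
the $X_n^\flat$ solve the inner equations of the branch $\gamma$. For that branch the two
components exchange their roles and $(\mu,L)$ changes sign, so Lemma~\ref{lem:match}
applies to it at $s\to+\infty$.

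For $\varphi'\in\cS$, let $u'[\varphi']$ be the formal solution of
Lemma~\ref{lem:outer} on the branch $\gamma$, for $t\ge t^\flat$, with
$a_0(t^\flat)=\varphi'$ and $a_n(t_1)=0$ for $n\ge1$. Its re-expansion begins with the
constant $(\varphi',0)$. By Lemma~\ref{lem:match}(1), we can choose
$\varphi_2,\varphi_3,\dots$ successively, as polynomials in $\log\eta$, so that
\[
u_\gamma=\sum_{n\ge1}\eta^nu_{\gamma,n}:=\sum_{j\ge1}\eta^ju'[\varphi_j]
\]
has the re-expansion $\sum_n\eta^nX_n^\flat$. The first coefficient is the $\varphi_1$
of \eqref{eq:U1}. Consequently
\begin{equation}\label{eq:hop}
u_{\gamma,1}=(\cM_\gamma\cT_\gamma\varphi,0),\qquad
u_{\gamma,n}\in\tau^{2-n}\cA[\log\eta]\quad(n\ge2).
\end{equation}

All the coefficients of the $w_n$ are differential operators applied to
$\cM_\ell(t^\flat)\varphi$. The integrals in \eqref{eq:G1} are polynomials in $L$ times
$\e^{iL^2/\mu}$. By (F3), the sum of the two components of $u_{\gamma,n}$ therefore has
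the form $\cM_\gamma B_{\gamma,n}\varphi$, with a differential operator $B_{\gamma,n}$.
This defines the operators of Theorem~\ref{th:wp}(ii).

\subsection{Conclusion of the proof of Theorem \ref{th:wp}}

Given $k$, $N$ and $\varsigma$, take $c=\varsigma/(N+k+7)$ and a large integer $N'$. In
case (b), set
\[
\Psi^{(\ell)}=\begin{cases}
\cW_\ell\sum_{n\le N'}\eta^nu_{\ell,n}+\1_{s>0}\,\cW_\gamma\sum_{n\le N'}\eta^nu_{\gamma,n}
&\text{if }|s|\ge s_*,\\[2pt]
\cW_\ell\sum_{n\le N'}\eta^nU_n&\text{if }|s|<s_* .
\end{cases}
\]
In case (a), set $\Psi^{(\ell)}=\cW_\ell\sum_{n\le N'}\eta^nu_{\ell,n}$ on all of $I$.

The jumps at $s=\pm s_*$ are $O^*(\eta^{cN'})$. Indeed, the terms $G_0w_n$ match
$u_\ell$ at both ends, by \eqref{eq:matched} and Lemma~\ref{lem:match}(2). The terms
$E\,G_1w_n$ are $O(\eta^\infty)$ at $-s_*$. At $+s_*$, \eqref{eq:Z} and
$\eta s_*^3\le\eta^c$ give
\[
\cW_\ell\sum_{n\le N'}\eta^nE\,G_1w_n=\cW_\gamma\Big(\sum_{n\le N'}\eta^nX_n+O^*(\eta^{cN'})\Big),
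\]
and this matches $u_\gamma$ by Lemma~\ref{lem:match}(2). The residuals are bounded by
\eqref{eq:resout} and \eqref{eq:resin}, and the initial error is $O(\eta^{N'+1})$ by
\eqref{eq:init}. For $N'$ large, \eqref{eq:stab} yields
$\Psi=\Psi^{(1)}+\Psi^{(2)}+O(\eps^k)$ in $\Sigma^k_\eps$.

Adding the two components of $\Psi$ gives \eqref{eq:wp}. It remains to estimate the
$e_\gamma$. In case (a) they are $O(\eta^{N+1})$, so we consider case (b).

\smallskip\noindent\emph{The region $|s|\ge s_*$.}
On each branch, the terms with $N<n\le N'$ are
$O^*(\eta^n|\tau|^{1-n})=O^*(\eta\,(\eta/|\tau|)^N)$. This gives \eqref{eq:rem}.

For (iii), consider $\sum_{2\le n\le N'}\eta^nu_{\ell,n}$. The most singular terms, those
in $\eta^n\tau^{1-n}$, add up to $\eta$ times a partial sum of the expansion of
$(0,\Theta_\ell(s)\varphi)$. They differ from $\eta\,(0,\Theta_\ell(s)\varphi)$ by
$O(\eta s_*^{-N'})=O(\eta^2)$. The other terms are
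$O^*(\eta^n|\tau|^{2-n})=O^*(\eta^2)$. By \eqref{eq:hop}, so are the terms with $n\ge2$
of the hopping wave.

\smallskip\noindent\emph{The region $|s|<s_*$.}
In $\Sigma^k$, the terms $\eta^nU_n$ with $n\ge2$ are $O^*(\eta^2s_*^{k+7})$. By
\eqref{eq:U1},
\[
U_0+\eta U_1=u_0(t)+\eta u_1(t)
+\eta\big(0,\Theta_\ell(s)\varphi+\1_{s>0}E\varphi_1\big)+O(\eta^2s_*^2).
\]
For $s>0$, \eqref{eq:Z} gives
$\eta\,\cW_\ell E\varphi_1=\cW_\gamma\big(\eta\,\cM_\gamma(t)\cT_\gamma(t)\varphi+O(\eta^2s_*^3)\big)$.
Since $c(k+7)\le\varsigma$, this proves (iii).

For general $N$, the remainders differ from those of (iii) by $\eta\,\Theta_\ell\varphi$
and by terms $\eta^nu_{\ell,n}$, $\eta^nu_{\gamma,n}$ with $1\le n\le\max(N,1)$. They are
therefore $O^*(\eta\,(1+\eta/|\tau|)^N)$. In this region
$1+\eta/|\tau|\le2\eta^{-c}\,\eta/|\tau|$, and $cN\le\varsigma$. This gives
\eqref{eq:rem} and completes the proof.\qed

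\begin{thebibliography}{99}

\bibitem{AF} M.~Assal and S.~Fujii\'e, \emph{Eigenvalue splitting for a system of
Schr\"odinger operators with an energy-level crossing}, arXiv:1910.01195.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{The level crossing problem in semi-classical
analysis I, II}, Ann. Inst. Fourier 53 (2003), 1023--1054, and 54 (2004), 1423--1441.

\bibitem{CR} M.~Combescure and D.~Robert, \emph{Coherent states and applications in
mathematical physics}, 2nd ed., Springer, 2021.

\bibitem{Da} I.~Daubechies, \emph{Coherent states and projective representation of the
linear canonical transformations}, J. Math. Phys. 21 (1980).

\bibitem{FLR1} C.~Fermanian Kammerer, C.~Lasser and D.~Robert, \emph{Propagation of wave
packets for systems presenting codimension one crossings}, Comm. Math. Phys. 385 (2021);
arXiv:2001.07484.

\bibitem{FLR2} C.~Fermanian Kammerer, C.~Lasser and D.~Robert, \emph{Asymptotic initial
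value representation of the solutions of semi-classical systems presenting smooth
codimension one crossings}, arXiv:2305.17053.

\bibitem{FMW} S.~Fujii\'e, A.~Martinez and T.~Watanabe, \emph{Widths of resonances above
an energy-level crossing}, arXiv:1904.12511.

\bibitem{GS} I.~M.~Gel'fand and G.~E.~Shilov, \emph{Generalized functions}, Vol.~1,
Academic Press, 1964.

\bibitem{GFS} E.~P.~Glasbrenner, D.~Fabian and W.~P.~Schleich, \emph{A logarithmic phase
singularity at the heart of Landau--Zener transitions}, arXiv:2606.31568.

\bibitem{Hag} G.~A.~Hagedorn, \emph{Molecular propagation through electron energy level
crossings}, Mem. Amer. Math. Soc. 111 (1994), no.~536.

\bibitem{HK} M.~F.~Herman and E.~Kluk, \emph{A semiclassical justification for the use of
non-spreading wavepackets in dynamics calculations}, Chem. Phys. 91 (1984).

\bibitem{HLT} K.~Higuchi, V.~Louatron and K.~Taira, \emph{A microlocal Cauchy problem
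through a crossing point of Hamiltonian flows}, arXiv:2504.13693.

\bibitem{La} L.~D.~Landau, \emph{Zur Theorie der Energie\"ubertragung II}, Phys. Z.
Sowjetunion 2 (1932).

\bibitem{Ma} E.~Majorana, \emph{Atomi orientati in campo magnetico variabile}, Nuovo
Cimento 9 (1932).

\bibitem{MR} A.~Maspero and D.~Robert, \emph{On time dependent Schr\"odinger equations:
global well-posedness and growth of Sobolev norms}, J. Funct. Anal. 273 (2017).

\bibitem{Ro} D.~Robert, \emph{On the Herman--Kluk semiclassical approximation}, Rev.
Math. Phys. 22 (2010); arXiv:0908.0847.

\bibitem{SR} T.~Swart and V.~Rousse, \emph{A mathematical justification for the
Herman--Kluk propagator}, Comm. Math. Phys. 286 (2009); arXiv:0712.0752.

\bibitem{Te} S.~Teufel, \emph{Adiabatic perturbation theory in quantum dynamics}, Lecture
Notes in Math. 1821, Springer, 2003.

\bibitem{WW} A.~B.~Watson and M.~I.~Weinstein, \emph{Wavepackets in inhomogeneous
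periodic media: propagation through a one-dimensional band crossing}, Comm. Math. Phys.
363 (2018); arXiv:1709.05575.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer.
Math. Soc., 2012.

\end{thebibliography}

\end{document}
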